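# Sharp graph volume and Batchelor's constant for passive scalar signals at large Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the volume of the graph of a passive scalar from both sides. The scalar is advected by a randomly stirred Navier–Stokes flow (two-dimensional, or three-dimensional with hyperviscosity) at any fixed Reynolds number, and the Prandtl number $Pr=\nu/\kappa$ is large. The relative graph volume on scale $r$ has the exact order $(1+r^2/r_*^2)^{1/2}$, where $r_*^2=(\kappa/\lambda)[\ln Pr+O(1)]$ and $\lambda$ is the Lagrangian compression exponent. This lowers the bound of Grossmann and Lohse by a factor $\sqrt{\ln Pr}$ and proves the crossover of the fractal dimension from 1 to 2. The main step is a sharp form of Batchelor's law. For variance input rate $\chi$, the variance below wave number $N$ is $(\chi/\lambda)\ln N+O(1)$, uniformly up to the diffusive cutoff, and every octave of the Batchelor range carries a variance of order one. The structure function has no plateau, but equals $(2\chi/\lambda)\ln(r/\sqrt\kappa)+O(1)$.

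---

Experiments on dye mixing at large Prandtl (or Schmidt) number disagree about the viscous-convective range. Batchelor's $k^{-1}$ spectrum [1] was seen in a chaotic two-dimensional flow [2], but not in a turbulent jet [3]. Theories differ as well. Batchelor's argument gives a logarithmic structure function. Grossmann and Lohse [4] obtained a plateau and a space-filling signal, by assuming that an upper bound on the volume of the scalar graph is attained.

We settle these questions for flows of fixed Reynolds number. On the torus $(\mathbb R/2\pi\mathbb Z)^d$, $d=2,3$, consider

$$\partial_t\theta+u\cdot\nabla\theta=\kappa\nabla^2\theta+\sum_l b_l(x)\dot\beta_l(t),\tag{1}$$

$$\partial_tu+u\cdot\nabla u=-\nabla p+\nu\nabla^2u-\nu_h\nabla^4u+f_u,\qquad\nabla\cdot u=0.\tag{2}$$

Here $\nu>0$ is arbitrary, $\nu_h=0$ for $d=2$, and $\nu_h>0$ for $d=3$. The stirring $f_u$ drives all nonzero solenoidal Fourier modes by independent white noises with amplitudes comparable to $|k|^{-\alpha_0}$, $\alpha_0>5d/2$. The finitely many $b_l$ are smooth, of mean zero, and not all zero. The $\beta_l$ are independent Brownian motions, independent of $u$.

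We work in the stationary state. Brackets $\langle\cdot\rangle$ denote the average over ensemble and space, and $\|g\|^2=\sum_k|\hat g_k|^2$. With $S_{t,t'}$ the propagator of (1) without source,

$$\theta=\sum_l\int_{-\infty}^0S_{0,t}b_l\,d\beta_l(t),\qquad2\kappa\langle|\nabla\theta|^2\rangle=\chi:=\sum_l\|b_l\|^2.\tag{3}$$

Throughout, $\kappa$ is sufficiently small. The constants $C,c>0$ and the terms $O(1)$ may depend on the flow and the source, but never on $\kappa$ or on the scale.

Following [4,5], take the graph of $r\theta/\theta_{rms}$ over a ball of radius $r$. Its mean Hausdorff volume divided by the volume of the ball, and the local fractal dimension of the signal, are

$$\mathcal H(r)=\Big\langle\sqrt{1+r^2|\nabla\theta|^2/\theta_{rms}^2}\Big\rangle,\qquad\delta_g^{(1)}(r)=1+\frac{d\ln\mathcal H}{d\ln r}.\tag{4}$$

On scales where the velocity is smooth, the main result of [4] reads

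$$\mathcal H(r)\le\sqrt{1+Cr^2/\kappa}.\tag{5}$$

In this paper we replace (5) by the two-sided estimate (28). This takes two separate arguments. The first is a variance balance in phase space, which gives the spectrum with its exact constant, Eqs. (21) and (22). The second follows particles backward in time and shows that the fluctuations do not concentrate on rare events, Eq. (23). We then derive the structure functions and compare with earlier work.

We use three theorems of Bedrossian, Blumenthal and Punshon-Smith. Let $\phi_t$ be the flow map and $x_t=\phi_t(x)$. Let $\xi_t=D\phi_t(x)^{-T}\xi$ be an advected wave vector and $v_t$ its direction, up to sign. We write $E_u$, $E_z$ for expectations with given initial data.

(A) The processes $(u_t,x_t)$ and $z_t=(u_t,x_t,v_t)$ are strong Feller, and each has a unique stationary measure. This holds in the $H^\sigma$ topology for every $\sigma\in(\alpha_0-2(d-1),\alpha_0-d/2)$. The top Lyapunov exponent of $D\phi_t$ is positive. See [6], the main theorem, Proposition 2.12 and Corollary 2.16. We fix such a $\sigma>3+d/2$.

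(B) Let $W(u)=(1+\|u\|_{H^\sigma}^2)^m\exp(c_0\|u\|_*^2)$, where $\|u\|_*^2$ is the enstrophy for $d=2$ and the energy for $d=3$. Let $\Lambda=\int_0^2\|\nabla u_t\|_\infty dt$. There are $\gamma,c_0>0$ such that, for any $m,C_0\ge0$,

$$E_u\Big[e^{C_0\Lambda}\sup_{t\le2}W(u_t)^{e^{\gamma t}}\Big]\le C\,W(u).\tag{6}$$

See [7] and Sec. 3.2 of [8], where any Sobolev norm of order below 3 is allowed in $\Lambda$.

(C) For $g$ of mean zero, $\|S_{t,0}g\|_{H^{-1/2}}\le De^{-ct}\|g\|_{H^{1/2}}$, where the random constant obeys $\langle D^2\rangle\le C$ [8].

It is convenient to measure the flow by the single quantity $\Theta=C_1e^{6\Lambda}(1+\sup_{t\le2}\|u_t\|_{H^\sigma})$. For large $C_1$ and $t\le2$, it bounds $|D\phi_t|$, $|(D\phi_t)^{-1}|$, $|D^2\phi_t|$ and the Lipschitz constant of $(x,v)\mapsto(x_t,v_t)$. Choose $m$ so large that $\rho=e^{-\gamma}+3/(2m)<1$. Then (6) with $C_0=18/\rho$ and Jensen's inequality give

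$$E_u\Big[\Theta^3\sup_{1\le t\le2}W(u_t)\Big]\le C\,W(u)^\rho.\tag{7}$$

In particular $\langle W\rangle<\infty$, and $E_uW(u_t)\le CW(u)$ for all $t\geq 0$.

We begin with the growth of wave vectors. One has $d\ln|\xi_t|/dt=h(z_t)$ with $h=-v\cdot\nabla u(x)v$. Let $\Pi$ be the stationary measure of $z_t$, and put $\lambda=\Pi(h)$ and $\Sigma=\ln(|\xi_1|/|\xi_0|)$. We claim that there are an exponent $\alpha>0$ and a function $\psi(z)$ with

$$E_z[\Sigma+\psi(z_1)]-\psi(z)=\lambda,\qquad\|\psi(u,\cdot)\|_{C^\alpha}\le CW(u).\tag{8}$$

Thus $\ln|\xi|+\psi$ grows at exactly the mean rate $\lambda$, whatever the present state.

To construct $\psi$, let $P_t$ be the semigroup of $z_t$ and $P=\int_1^2P_t\,dt$. By (7), $P^nW\le W/2+C$ for all $n\ge1$. We use (A) with an index slightly below $\sigma$, so that the sets $\{W\le R\}$ are relatively compact. A product of two strong Feller kernels is continuous in total variation [9]. Hence there is an open set $O$ with $\Pi(O)>0$ on which the measures $P(z,\cdot)$ pairwise overlap by at least $1/2$.

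Time averages of the process started in $\{W\le R\}$ are tight, and their only long-time limit point is $\Pi$. So for some $n$, the average of $P_t(z,O)$ over $1.1n\le t\le1.9n$ is at least $\Pi(O)/2$ for all $z$ in that set. A sum of $n$ uniform variables on $[1,2]$ has a density bounded below on this interval. Therefore $P^n(z,O)\ge c$, and the measures $P^{n+1}(z,\cdot)$ pairwise overlap by at least $c^2/2$. For large $R$, this overlap and the bound on $P^nW$ are the hypotheses of Harris' theorem [10]. Its conclusion is

$$|P^nf-\Pi(f)|\le Ce^{-cn}W\qquad\text{for all }n\text{ and all }|f|\le W.\tag{9}$$

Now set $f=\int_1^2dt\int_0^tdt'\,P_{t'}(h-\lambda)$ and $\psi=\sum_{n\ge0}P^nf$. The $n$-th term is at most $Ce^{-cn}W$ by (9). Its Lipschitz constant in $(x,v)$ is at most $C^{n+1}W$ by (7). Interpolation gives the Hölder bound in (8).

The function $f_1=E_z\Sigma-\lambda$ satisfies $(1-P)f_1=(1-P_1)f$. Thus $(1-P_1)\psi-f_1$ is $P$-invariant with mean zero, and it vanishes by (9). This proves (8).

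The probability that $t^{-1}\ln|\xi_t|\to\lambda$ is also a $P$-invariant function of $z$. By (9) and the ergodic theorem it equals one. Taking basis vectors for $\xi$, we find $\lambda=\lim t^{-1}\ln|(D\phi_t)^{-1}|$. So $-\lambda$ is the smallest Lyapunov exponent, and $\lambda>0$ by (A) and incompressibility. For $d=2$, $\lambda$ equals the top exponent.

Next we need norms that single out the wave numbers near $e^s$. For $g$ of mean zero put

$$q_s(g)=\sum_k\frac{|\hat g_k|^2}{2\cosh2(\ln|k|-s)},\qquad[g]_s^2=\sum_ke^{-|\ln|k|-s|}|\hat g_k|^2.\tag{10}$$

Let $M(s)=\langle[\theta]_s^2\rangle$ and $M_*=\sup_sM(s)$, which is finite for each $\kappa$. From (3) and (C) we have $M(0)\le C$, hence $M(s)\le Ce^s$ for $s\ge0$.

Let $U_{t,t'}$ be the propagator for $\kappa=0$, and abbreviate $S=S_{1,0}$, $U=U_{1,0}$. By the energy estimate and duality, both propagators have norm at most $\exp\int_{t'}^t\|\nabla u\|_\infty$ on the homogeneous spaces $H^{\pm1}$. Moreover, $q_s(g)$ is the minimum of $e^{-2s}\|g_1\|_{H^1}^2+e^{2s}\|g_2\|_{H^{-1}}^2$ over all splittings $g=g_1+g_2$, and $[g]_s^2$ is comparable to $\int e^{-|s-s'|}q_{s'}(g)\,ds'$. Hence

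$$q_s(Sg)\le\Theta^2q_s(g),\qquad[Sg]_s\le C\Theta[g]_s,\tag{11}$$

and the same holds for $U$.

These bounds control the correlation between the scalar and strong velocities:

$$\langle W(u_0)[\theta]_s^2\rangle\le C(1+M(s)),\qquad\kappa\langle W(u_0)\|\nabla\theta\|^2\rangle\le C.\tag{12}$$

Indeed, the scalar at time 1 is $S\theta+\zeta$, where the fresh input $\zeta$ is centered given $u$ and $\theta$. Stationarity, the Markov property, (7) and (11) yield

$$\langle W[\theta]_s^2\rangle\le C\langle W^\rho[\theta]_s^2\rangle+C.$$

Since $CW^\rho\le W/2+C'$, the first bound follows. The second follows in the same way, using (3). The absorbed terms are finite, because the mean of $\|\theta\|^2$ given $u$ is at most $\chi/2\kappa$ and $2\kappa\|\nabla Sg\|^2\le\Theta^2\|g\|^2$.

To use (8) we resolve the variance in both position and wave vector, by wave packets [11]. Take a smooth real $G$ of compact support with $\int G^2=1$. Set $\ell_n=e^{-n/2}$ and $G_n(y)=\ell_n^{-d/2}G(y/\ell_n)$. Take a smooth $\eta\ge0$, supported in $(-1,1)$, whose integer translates sum to one. With $s=\ln|\xi|$ and $dx$ normalized on the torus, define

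$$\begin{aligned}T_ng(x,\xi)&=(2\pi)^{-d/2}\int_{\mathbb R^d} g(y)G_n(y-x)e^{-i\xi\cdot y}dy,\\ \mu_g(a)&=\sum_{n\ge1}\int a(x,\xi)\,\eta(s-n)\,|T_ng|^2\,dx\,d\xi.\end{aligned}\tag{13}$$

This $\mu_g$ is a positive measure. We have $\int|T_ng|^2dx=\sum_k|\hat g_k|^2|\hat G_n(\xi-k)|^2$, and $\hat G$ decays rapidly. So the $n$-th term of $\mu_g$ has mass at most $Cq_n(g)$.

The measure $\mu_g$ is almost transported by the map $\Phi(x,\xi)=(x_1,\xi_1)$. Precisely, let $a$ be supported in $|s-j|\le1$, $j\ge2$, with $C^\alpha$ norm at most one in $(x,s,v)$. Then

$$|\mu_{Ug}(a)-\mu_g(a\circ\Phi)|\le C\Theta^3e^{-cj}[g]_j^2.\tag{14a}$$

If $a$ depends on $s$ only, then also

$$\Big|\mu_g(a)-\sum_ka(\ln|k|)|\hat g_k|^2\Big|\le Ce^{-cj}[g]_j^2.\tag{14b}$$

We prove this version of Egorov's theorem. Put $N=e^j$ and let $\varepsilon>0$ be small. By (11), and because $\Phi$ changes $s$ by at most $\ln\Theta$, both terms in (14a) are bounded by $C\Theta^2\sup|a|\,q_j(g)$. This settles the cases of bounded $j$ and of $\Theta>N^\varepsilon$. We assume from now on that $j$ is large and $\Theta\le N^\varepsilon$.

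The same crude bound permits two reductions. We mollify $a$ on the scale $N^{-\varepsilon}$ in $(x,\xi/N)$, at a cost $C\Theta^2N^{-\varepsilon\alpha}[g]_j^2$. We also drop from $g$ the modes with $|\ln|k|-j|>\varepsilon j$, which by Cauchy–Schwarz costs $C\Theta^2N^{-\varepsilon/2}[g]_j^2$. Now $\|g\|^2\le N^\varepsilon[g]_j^2$, so it suffices to bound the error by $CN^{-1/2+C\varepsilon}\|g\|^2$. Here and below, constants in exponents depend only on $d$.

Let $p$ be $a$ or $a\circ\Phi$, possibly multiplied by $\eta(s-n)$. Define

$$\check p(x,y)=(2\pi)^{-d}\int p\,e^{i\xi\cdot y}d\xi,\qquad\mathcal B_p(g)=\int dx\int_{\mathbb R^d} dy\,\check p(x,y)\,g(x)g(x+y).$$

Integration by parts gives

$$|\check p|+|\nabla_x\check p|+N^{-1}|\nabla_y\check p|\le CN^{d+C\varepsilon}(1+N|y|)^{-d-3}.\tag{15}$$

A form of this type is bounded by $\|g\|^2$ times the $y$-integral of the supremum over $x$ of the modulus of its kernel.

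The integral $\int p|T_ng|^2$ is such a form, with kernel $\int_{\mathbb R^d}\check p(x',y)G_n(x-x')G_n(x+y-x')\,dx'$. This differs from $\check p(x,y)$ by at most $C\ell_n\sup_x|\nabla_x\check p|+C|\check p|\,|y|/\ell_n$. Only indices with $|n-j|\le\varepsilon j+3$ occur. Summing over them and using (15), we get

$$|\mu_g(p)-\mathcal B_p(g)|\le CN^{-1/2+C\varepsilon}\|g\|^2\qquad\text{for all }g\in L^2.$$

For $a=a(s)$, the form $\mathcal B_a$ is the Fourier sum in (14b). The two reductions apply to it as well, so (14b) follows.

For (14a) it remains to compare $\mathcal B_a(Ug)$ with $\mathcal B_{a\circ\Phi}(g)$. Since $\phi=\phi_1$ preserves volume, their kernels as forms in $g$ are

$$\check a\big(\phi(x),\phi(x+y)-\phi(x)\big)\qquad\text{and}\qquad\check a\big(\phi(x),D\phi(x)y\big).$$

The second arguments have length at least $|y|/\Theta$ and differ by at most $\Theta|y|^2$. On $|y|\le1/(2\Theta^2)$, the mean value theorem and (15) bound the integrated difference by $CN^{-1+C\varepsilon}$. Outside this ball each kernel contributes at most $CN^{-3+C\varepsilon}$. This proves (14a).

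We can now write the variance balance. Put $s_\kappa=\ln\kappa^{-1/2}$. Let $w(s)$ be a Lipschitz function supported in $[2,s_\kappa]$, with $0\le w\le1$ and $|w'|\le1$. With $F(s)=\int_s^\infty w$, consider

$$Q(u,g)=\sum_kF(\ln|k|)|\hat g_k|^2-\mu_g\big(w\,\psi(u,\cdot)\big).\tag{16}$$

The mean of $Q$ is the same at times 0 and 1. Thus $I_1+I_2+I_3=0$, where source, diffusion and advection contribute

$$\begin{gathered}I_1=\langle Q(u_1,\zeta)\rangle,\qquad I_2=\langle Q(u_1,S\theta)-Q(u_1,U\theta)\rangle,\\ I_3=\langle Q(u_1,U\theta)-Q(u_0,\theta)\rangle.\end{gathered}\tag{17}$$

By the Itô isometry, $I_1=\sum_l\int_0^1\langle Q(u_1,S_{1,t}b_l)\rangle dt$. The function $S_{1,t}b_l$ has $H^1$ norm at most $C\Theta$, and its mean square differs from $\|b_l\|^2$ by at most $C\kappa\Theta^2$. Since $|F(s)-F(0)|\le s$, $\kappa F(0)\le1$ and $|\psi|\le CW$, we obtain

$$I_1=\chi\int w\,ds+O(1).\tag{18a}$$

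For $I_2$ we use $S-U=\kappa\int_0^1U_{1,t}\nabla^2S_{t,0}\,dt$. It gives $\|(S-U)\theta\|_{H^{-1}}\le\kappa\Theta\|\nabla\theta\|$, and so $q_n((S-U)\theta)^{1/2}\le\kappa e^n\Theta\|\nabla\theta\|$. The partition $\eta$ splits $Q$ into forms bounded by $C(s_\kappa+2-n)Wq_n$, with $0\le n\le s_\kappa+1$. Polarizing, and applying (7), (11), Cauchy–Schwarz and (12), we find

$$|I_2|\le C\sum_{n\le s_\kappa+1}(s_\kappa+2-n)\,e^{n-s_\kappa}\sqrt{1+M_*}\le C\sqrt{1+M_*}.\tag{18b}$$

For $I_3$ put $a(u;x,\xi)=\int_0^sw+w(s)\psi(u,x,v)$. The pieces $\eta(s-j)a$, $j\geq2$, have Hölder norms at most $CjW(u)$. By (14b), $Q(u,g)$ equals $F(0)\|g\|^2-\mu_g(a)$ up to $C\sum_jje^{-cj}[g]_j^2$. Since $U$ conserves $\|g\|$, Eqs. (14a), (7) and (12) show that

$$I_3=-\big\langle\mu_\theta\big(a(u_1;\Phi)-a(u_0;\cdot)\big)\big\rangle+O(\mathcal E),\qquad\mathcal E=1+\sum_{j\ge2}je^{-cj}M(j).$$

The integrand equals $w(s)[\Sigma+\psi(z_1)-\psi(z_0)]$ plus a remainder. Because $|\Sigma|\le\ln\Theta$, the remainder is at most

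$$\big(|\Sigma|+|\psi(z_1)|\big)\,\Theta^2\int|w'(s')|\,e^{-2|s-s'|}ds'.$$

The measure $\mu_\theta$ depends only on the past, so we may first average the integrand over the future. By (8) the main term becomes $\lambda w(s)$. By (7) the prefactor of the remainder becomes at most $CW(u_0)$, and $\mu_\theta(e^{-2|s-s'|})\le C[\theta]_{s'}^2$. Using (12) and (14b) once more,

$$I_3=-\lambda\sum_kw(\ln|k|)\langle|\hat\theta_k|^2\rangle+O\Big(\mathcal E+\int|w'|(1+M)\,ds\Big).\tag{18c}$$

Adding the three terms gives

$$\Big|\lambda\sum_kw(\ln|k|)\langle|\hat\theta_k|^2\rangle-\chi\int w\,ds\Big|\le C\Big(\int|w'|(1+M)\,ds+\mathcal E+\sqrt{1+M_*}\Big).\tag{19}$$

The right side still contains the spectrum, but it can be absorbed. For $L\ge1$, let $m_L$ be the supremum, over intervals $I$ of length $L$, of the variance in the modes with $\ln|k|\in I$. Then $M_*\le Cm_L$ and $\int_IM\,ds\le Cm_L$, with $C$ independent of $L$.

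If $I\subset[2+L,s_\kappa-L]$, apply (19) with $w=1$ on $I$ and linear ramps of length $L$. In $\mathcal E$, use $M(j)\le Ce^j$ for $j\le L$. Any other $I$ lies below $2+2L$ or above $s_\kappa-2L$. There the variance is at most a constant $C_L$, by $M(0)\le C$ or by (3). Altogether

$$m_L\le C_L+C\big(L^{-1}+e^{-cL/2}\big)m_L+C\sqrt{1+m_L}.$$

Fixing $L$ large, we conclude that

$$M_*\le C.\tag{20}$$

Now take $w=1$ on $[3,\ln N-1]$ with ramps of unit length, where $e^4\le N\le\kappa^{-1/2}$. By (20), the right side of (19) and the variance near the two ends are bounded. By (3), the modes above $\kappa^{-1/2}$ carry at most $\chi/2$. We arrive at Batchelor's law with its exact constant:

$$\boxed{\ \sum_{|k|\le N}\langle|\hat\theta_k|^2\rangle=\frac\chi\lambda\,\ln\min(N,\kappa^{-1/2})+O(1)\quad\text{for all }N\ge1.\ }\tag{21}$$

The law also holds octave by octave. With $Z_N=\sum_{N\le|k|\le2N}|\hat\theta_k|^2$,

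$$c\le\langle Z_N\rangle\le C\qquad\text{for all }C\le N\le c\kappa^{-1/2}.\tag{22}$$

The upper bound is contained in (20). For the lower bound we estimate the flux, as in [12]. Let $\varphi(k)$ decrease linearly from 1 at $|k|\le5N/4$ to 0 at $|k|\ge7N/4$. In the stationary balance of $\sum\varphi|\hat\theta_k|^2$, the input tends to $\chi$ for large $N$, and the dissipation is at most $C\kappa N^2$ by (20). Hence, in the stated range,

$$\frac\chi2\le\Big\langle\sum_{k,k'}|\varphi(k)-\varphi(k')|\;|k\cdot\hat u_{k-k'}|\;|\hat\theta_k|\,|\hat\theta_{k'}|\Big\rangle.$$

In every nonzero term $|k\cdot\hat u_{k-k'}|=|k'\cdot\hat u_{k-k'}|\le2N|\hat u_{k-k'}|$. Also $\sum|k|^3|\hat u_k|\le CW^{1/2}$. Terms with $|k-k'|\le N/4$ have both modes in the octave and contribute at most $CW^{1/2}Z_N$. In the other terms, the reciprocal weights of $k$ and $k'$ in $[\theta]^2_{\ln N}$ are at most $C|k-k'|$. These terms therefore contribute at most $CN^{-1}W^{1/2}[\theta]_{\ln N}^2$. By Cauchy–Schwarz, (12) and (20), we get $\chi/2\le C\langle Z_N\rangle^{1/2}+C/N$, which proves (22).

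Second moments cannot bound the graph volume from below, since they could come from rare events. To exclude this, we assume from here on that the gradients $\nabla b_l(x)$ span $\mathbb R^d$ at every $x$. Forcing the sine and cosine of each coordinate is an example. Let $\varrho$ be a smooth radial probability density supported in the unit ball, and put $\varrho_N(y)=N^d\varrho(Ny)$ and $\Delta_Ng=N^{-1}\nabla(\varrho_N*g)$. We claim that

$$\langle|\Delta_N\theta|\rangle\ge c\qquad\text{for }N_0\le N\le\kappa^{-1/2},\tag{23}$$

with $N_0$ independent of $\kappa$. The idea is to follow a ball of radius $1/N$ backward until it is stretched to a small fixed length $\delta$. The input at that time is nearly linear across the ball and has not yet been smeared out.

Let $X^0_t$ be the position at time $-t$ of the fluid particle which is at $x$ at time 0. Let $A_{t,t'}$ be the linearized propagator along this backward path. For uniformly distributed $x$ this is a stationary cocycle. Its exponents are nonrandom by (A), and the largest is $\lambda$.

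We apply the Oseledets–Pesin reduction theorem [13], with $\varepsilon$ less than $\lambda/20$ and less than half the gap to the next distinct exponent. It provides stationary Euclidean norms $|\cdot|_i$ and stationary numbers $K_i\ge1$, $i\in\mathbb Z$, with the following properties. The norm $|\cdot|_i$ is within a factor $K_i$ of the usual one, and $K_{i\pm1}\le e^\varepsilon K_i$. The Oseledets spaces are orthogonal. On each of them, one time step changes the logarithm of a length by the corresponding exponent, up to $\pm\varepsilon$.

Variables with integrable logarithm grow subexponentially along orbits. We may therefore enlarge $K_i$ so that it also bounds $|A_{t,t'}|$ and $\|u_{-t}\|_{C^2}$ for all $t,t'\in[i,i+1]$.

For $i\le j$, let $a_{j,i}$ be the norm of $A_{j,i}$ from $|\cdot|_i$ to $|\cdot|_j$. It is attained on the top Oseledets space, so

$$e^{\lambda-\varepsilon}\le\frac{a_{j+1,i}}{a_{j,i}}\le e^{\lambda+\varepsilon},\qquad e^{\lambda-\varepsilon}\le\frac{a_{j,i-1}}{a_{j,i}}\le e^{\lambda+\varepsilon}.\tag{24}$$

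Put $f_j=a_{j,0}/N$. For $N>1/\delta$, let $n$ be the first index with $f_n\ge\delta$, so that $f_n<e^{\lambda+\varepsilon}\delta$.

We need $K_n$ to be bounded at this random time. Imagine starting the construction at every integer time. By the second part of (24), at most two starting times lead to the same stopping time. Summing over the value of $n$ and using stationarity gives

$$\mathrm{Prob}(K_n>K_*)\le2\,\mathrm{Prob}(K_0>K_*).$$

Fix $K_*$ with $\mathrm{Prob}(K_0>K_*)\le1/6$. Then, for a set of $(u,x)$ of probability at least $1/2$,

$$K_i\le K_*e^{\varepsilon\min(i,n-i)},\qquad0\le i\le n.\tag{25}$$

We fix such a pair $(u,x)$. The constants below do not depend on $\delta$.

For $|y|\le1$ we have $S_{0,-t}b_l(x+y/N)=E_B\,b_l(X_t)$. Here $B$ is an auxiliary Brownian motion, $dX=-u_{-t}(X)\,dt+\sqrt{2\kappa}\,dB$, and $X_0=x+y/N$. We compare $Y_t=X_t-X_t^0$ with its linear approximation

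$$\bar Y_t=A_{t,0}\,y/N+\sqrt{2\kappa}\int_0^tA_{t,t'}\,dB_{t'}.$$

Write the supremum of $|\int_i^tA_{i,t'}dB_{t'}|$ over $t\in[i,i+1]$ as $K_iR_i$. Each $B$-moment of $R_i$ is bounded by a constant. For $t\in[j,j+1]$ and $i\le j\le n$, we have $|A_{t,i}|\le K_j^2K_ia_{j,i}$ and $a_{j,i}\le e^{-(\lambda-\varepsilon)i}a_{j,0}$. With $\sqrt\kappa\le1/N$ and (25), this gives

$$|\bar Y_t|\le RK_j^2f_j,\qquad R=C\Big(1+\sum_{i=0}^ne^{-(\lambda-3\varepsilon)i}R_i\Big).\tag{26}$$

Each moment of $R$ is again bounded by a constant.

Suppose that $R\le\delta^{-1/4}$, and that $|Y|$ has stayed below twice the bound (26) before time $t\in[j,j+1]$. Duhamel's formula for the quadratic remainder of the velocity yields

$$|Y_t-\bar Y_t|\le CR^2K_j^2\sum_{i=0}^jK_i^7a_{j,i}f_i^2\le CR^2\delta\,K_j^2f_j.\tag{27}$$

The second step uses $a_{j,i}f_i^2\le e^{-(\lambda-3\varepsilon)(j-i)}f_j^2$, then $K_i^7\le Ce^{7\varepsilon(j-i)}e^{7\varepsilon(n-j)}$, and finally $e^{7\varepsilon(n-j)}f_j\le f_n\le C\delta$. For small $\delta$, the right side of (27) is less than half the bound (26). By continuity on each unit interval, the supposition on $|Y|$ then holds up to time $n+1$.

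For $t\in[n,n+1]$ we thus have $|Y_t|^2+|Y_t-\bar Y_t|\le C\delta^{3/2}$. Expand $b_l(X_t)$ about $X^0_t$ and average over $B$. The noise term of $\bar Y_t$ has mean zero. The event $R>\delta^{-1/4}$ contributes an error $O(\delta^2)$, by the moment bounds. Hence

$$S_{0,-t}b_l(x+y/N)=b_l(X^0_t)+\nabla b_l(X^0_t)\cdot A_{t,0}\,y/N+O(\delta^{3/2}),$$

uniformly in $|y|\le1$. Here $|A_{t,0}|/N\ge\delta/K_*^3$. Since the $\nabla b_l$ span, a sufficiently small fixed $\delta$ gives $\sum_l|\Delta_NS_{0,-t}b_l(x)|^2\ge c\delta^2$ for all $t\in[n,n+1]$.

By (3), $\Delta_N\theta(x)$ is a centered Gaussian vector when $u$ is given. Its variance is the time integral of the last sum, so it is at least $c\delta^2$ with probability at least $1/2$. This proves (23).

We return to the graph. Taking $N=\kappa^{-1/2}$ in (23) gives $\langle|\nabla\theta|\rangle\ge c\kappa^{-1/2}$. By (3), $\langle|\nabla\theta|\rangle^2$ and $\langle|\nabla\theta|^2\rangle$ are therefore comparable. From (21), $\theta_{rms}^2=(\chi/2\lambda)\ln Pr+O(1)$. The integrand in (4) is convex in $|\nabla\theta|$ and concave in $|\nabla\theta|^2$. With $r_*^2=2\kappa\theta_{rms}^2/\chi$, Jensen's inequality gives our main result: for all $r>0$,

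$$\boxed{\ \sqrt{1+c\,\frac{r^2}{r_*^2}}\le\mathcal H(r)\le\sqrt{1+\frac{r^2}{r_*^2}},\qquad r_*^2=\frac\kappa\lambda\big[\ln Pr+O(1)\big].\ }\tag{28}$$

For $r\ge r_*$ this is smaller than (5) by a factor of order $\sqrt{\ln Pr}$, and it cannot be improved by more than a constant factor.

The dimension now follows without assuming that any inequality is attained. Differentiating (4) gives

$$r\mathcal H'=\mathcal H-\big\langle(1+r^2|\nabla\theta|^2/\theta_{rms}^2)^{-1/2}\big\rangle.$$

The last average lies between $1/\mathcal H$ and 1, so

$$2-\frac1{\mathcal H(r)}\le\delta_g^{(1)}(r)\le2-\frac1{\mathcal H(r)^2}.\tag{29}$$

For $r\ll r_*$ the difference $\delta_g^{(1)}-1$ has the exact order $r^2/r_*^2$. For $r\gg r_*$ the dimension tends to 2, as predicted in [4]. The crossover scale, however, is proportional to $(\ln Pr/Pr)^{1/2}$ rather than $Pr^{-1/2}$.

We next determine the structure functions $D_p(r)=\langle|\theta(x+re)-\theta(x)|^p\rangle$, averaged also over unit vectors $e$. Let $J(r|k|)$ be the spherical mean of $\exp(irk\cdot e)$, so that $|1-J(t)|\le t^2/2$ and $|J(t)|\le Ct^{-1/2}$. Then $D_2=2\sum_k(1-J)\langle|\hat\theta_k|^2\rangle$. By (20), replacing $1-J$ by the indicator of $|k|>1/r$ changes this sum by $O(1)$. From (21) we obtain

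$$D_2(r)=\frac{2\chi}\lambda\ln\frac r{\sqrt\kappa}+O(1),\qquad\sqrt\kappa\le r\le1.\tag{30}$$

So there is no plateau. Like (21) and (22), this does not need the spanning assumption on the source.

For the first-order structure function we have

$$c\ln(1+r^2/\kappa)\le D_1(r)^2\le D_2(r)\le C\ln(1+r^2/\kappa),\qquad0<r\le1.\tag{31}$$

The upper bound follows from (30) and (3). For the lower bound, note that a vector of length $r'$ is a sum of at most $2+r'/r$ vectors of length $r$. Hence $D_1(r')\le(2+r'/r)D_1(r)$. Also $\langle|\Delta_N\theta|\rangle\le\int|\nabla\varrho(y)|\,D_1(|y|/N)\,dy$. Thus (23) with $N=\kappa^{-1/2}$ gives $D_1(r)\ge c\min(1,r/\sqrt\kappa)$, which settles bounded $r/\sqrt\kappa$.

For large $r/\sqrt\kappa$, put $\mathcal Sg=(\sum_N|\Delta_Ng|^2)^{1/2}$. The sum runs over the powers of two between $N_0/r$ and $\kappa^{-1/2}$, whose number $n$ is comparable to $\ln(r/\sqrt\kappa)$. By (23) and Jensen's inequality, $\langle\mathcal S\theta\rangle\ge c\sqrt n$.

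Let $\theta_r$ be the mean of $\theta$ over spheres of radius $r$. In Fourier space, $\|\mathcal S\theta_r\|^2$ has the weight $J^2\sum_N|\hat\Delta_N|^2\le C\min(r|k|,1/(r|k|))$. So $\langle(\mathcal S\theta_r)^2\rangle\le CM_*\le C$. The Littlewood–Paley inequality $\|\mathcal Sg\|_{L^{3/2}}\le C\|g\|_{L^{3/2}}$ [14] and Cauchy–Schwarz now give

$$c\sqrt n\le C+C\langle|\theta-\theta_r|^{3/2}\rangle^{2/3}\le C+C(D_1D_2)^{1/3}.$$

Since $D_2\le Cn$, we get $D_1\ge c\sqrt n$, and (31) is proved.

By (31), the exponent $\zeta_1^{(\theta)}$ of $D_1$, measured between two scales above $\sqrt\kappa$, tends to zero as their ratio grows. The relation $\delta_g^{(1)}=2-\zeta_1^{(\theta)}$ assumed in [4] is therefore asymptotically correct for $r_*\ll r\le1$. It fails in the window $\sqrt\kappa\ll r\ll r_*$, where the increments are already of order one but the dimension (4) is still close to 1.

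Let us compare with earlier results. The logarithm in (30) is Batchelor's prediction [1]. The picture of advected wave packets, and the role of the Lyapunov exponent in the prefactor, are known in the physics literature from linear or white-in-time model flows and from heuristic arguments [15–18]. What is added here is a proof for Eq. (2), with a bounded remainder. Later applications of geometric measure theory [19,20] give upper bounds on the graph volume, as [4] does. We know of no earlier matching lower bound for these flows.

For the system (1), (2), Bedrossian, Blumenthal and Punshon-Smith [21] proved that the left side of (21) lies between two multiples of $\ln N$. Their work already gives the order of $r_*$, and so the upper half of (28) up to a constant. As they point out, it leaves open the law for single octaves, which is (22).

Cooperman and Rowan [12] obtained two-sided bounds on annuli of constant width, for all radii outside a set of small logarithmic density. For bounded velocities with finitely many modes, their lower bound has no exceptions. Their annuli are thinner than ours, but (21) and (22) have no exceptional scales, and (21) identifies the constant.

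A law on exponentially spaced shells was proved for perturbed cat maps with pulsed diffusion [22]. Cumulative laws with deterministic sources were recently found for model flows [23,24]. The examples in [22,24] also show that the sum over directions cannot be omitted in general. The idea of turning a function of the projective process into a quadratic functional of the scalar was used in [25] to prove mixing in negative Sobolev norms. In (16) it is applied to the solution of (8), and this is what produces an exact constant.

Some questions remain. Our constants are not uniform in the Reynolds number, and in three dimensions we need hyperviscosity. We therefore prove nothing about the inertial range and the value $5/3$ proposed for it in [4]. Since (29) holds for any field, the volume exponent cannot return to $5/3$ once $\mathcal H$ is large, so that value must be sought in the increments. Within the Batchelor range, (30) allows a test without adjustable parameters: the slope of $D_2$ against $\ln r$, taken over many octaves, is fixed by the variance input and by a Lyapunov exponent that can be measured separately.
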